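\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A Birman--Schwinger criterion for random potentials]{A Birman--Schwinger criterion for random Schr\"odinger operators with complex decaying potentials}
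\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 81Q12, 35R60, 82B44.}

\begin{abstract}
We show that, with high probability, the discrete eigenvalues of a randomized Schr\"odinger operator $-\Delta+V_\omega$ obey the Birman--Schwinger inequality of the squared potential $|V|^2$. There is no logarithmic loss, and an arbitrarily small power decay of $V$ suffices. We also prove a converse. As a consequence, for each slowly varying profile $w$ with such decay, the random eigenvalue bound for $w$ is equivalent to the deterministic bound for $w^2$. This replaces the $L^q$ hypothesis of Cuenin and Merz (Anal.\ PDE, 2025) by a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $R_0(z)=(-\Delta-z)^{-1}$ on $L^2(\R^d)$, $d\ge2$, and for $W\geq0$ put
\[
\B(W,z)=\|W^{1/2}R_0(z)W^{1/2}\|.
\]
By the Birman--Schwinger principle, an eigenvalue $z\notin[0,\infty)$ of $-\Delta+V$ satisfies $\B(|V|,z)\ge1$. From this Frank \cite{F1} derived $|z|^{q-d/2}\lesssim\|V\|_q^q$ for complex $V$ and $d/2<q\le(d+1)/2$. B\"ogli and Cuenin \cite{BC} showed that larger $q$ are not allowed.

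Cuenin and Merz \cite{CM} studied the randomization of $V$ at scale $h>0$,
\[
V_\omega=\sum_{j\in h\Z^d}\omega_jV\one_{j+[0,h)^d}.
\]
For $q<d+1$ and eigenvalues $z=(\lambda+\I\epsilon)^2$ of $-\Delta+V_\omega$, $|\epsilon|\ll\lambda$, they obtained
\begin{equation}\label{CMbound}
\lambda^{2-d/q}\le M\langle\lambda h\rangle^{d/2}(\log\langle\lambda h\rangle)^2\|V\|_q
\end{equation}
with probability at least $1-\exp(-cM^2)$, where $\langle x\rangle=2+|x|$. For $q=d+1$ they need a weight $\langle\lambda x\rangle^\delta$, or a logarithm of the size of the support. They asked whether these estimates are optimal.

Our purpose is to show that the doubling of the exponent in \eqref{CMbound} is one instance of an exact principle, valid for each individual decay profile: \emph{randomization replaces $|V|$ by $|V|^2$ in the Birman--Schwinger inequality}.

Throughout, the $\omega_j$ are independent complex random variables with $\E\omega_j=0$ and $|\omega_j|\le1$. We take $\im\sqrt z>0$ and, for $\lambda>0$ and $\epsilon\geq0$, we set
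\[
\Omega_{\lambda,\epsilon}=\{z\in\C\setminus[0,\infty):\ \lambda\le|z|^{1/2}\le2\lambda,\ \im\sqrt z\ge\epsilon\}.
\]
Let $\ell=h\lceil(\lambda h)^{-1}\rceil$, so that $\lambda\ell\ge1$ and $\lambda\ell\asymp\langle\lambda h\rangle$. Let $Q_j=j+[0,\ell)^d$ for $j\in\ell\Z^d$. With $s=(d+1)/2$, define
\[
v_j=\Big(\ell^{-d}\int_{Q_j}|V|^s\Big)^{1/s},\qquad W=\lambda^{d-2}\ell^d\sum_jv_j|V|\one_{Q_j}.
\]
The decay that we require is measured by the auxiliary norm
\[
[V]=\lambda^{-2}(\lambda\ell)^s\|(\varrho_j^\delta v_j)_j\|_{\ell^q},\qquad
\varrho_j=\begin{cases}\lambda\ell,&q<2d,\\ \lambda\ell+\lambda\min(|j|,1/\epsilon),&q\ge2d.\end{cases}
\]

\begin{theorem}\label{thm1}
For $1\le q<\infty$ and $0<\delta\le1$ there are $M_0,c>0$, depending only on $d,q,\delta$, with the following property. Let $h,\lambda>0$, $\epsilon\ge0$, $M\ge M_0$, $0<\eta\le1/2$, and suppose that $M[V]\le\eta$. Then, outside an event of probability at most $\eta^{cM^2}$, all eigenvalues $z\in\Omega_{\lambda,\epsilon}$ of $-\Delta+V_\omega$ satisfy
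\[
M^2\,\B(W,z)>1.
\]
\end{theorem}

\begin{remark}
Suppose that $h=\lambda=1$, $\epsilon=0$, and that $V$ is constant on the cells. Then $W=|V|^2$, and the conclusion reads $M^2\|\,|V|R_0(z)|V|\,\|>1$. Given any $a>0$, we have $[V]\lesssim\|\langle x\rangle^aV\|_\infty$ for small $\delta$ and large $q$. Alternatively, $[V]=\|V\|_q$ for any $q<2d$.
\end{remark}

The theorem has a converse. We call $w:\R^d\to(0,\infty)$ a \emph{profile} if $w(x)\le\e^{\lambda|x-y|}w(y)$ for all $x,y$.

\begin{theorem}\label{thm2}
For $h_0>0$ there is $C=C(d,h_0)$ with the following property. Let $\lambda h\ge h_0$ and $z\in\Omega_{\lambda,0}$, and let $w\le\lambda^2$ be a profile with $\B(\lambda^{-2}w^2,z)\ge C$. Then there is a continuous $V$ with $|V|\le w$ such that $z$ is an eigenvalue of $-\Delta+V_\omega$ for every choice of signs $\omega_j=\pm1$.
\end{theorem}

Together, the two theorems characterize the profiles for which a random eigenvalue bound holds.

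\begin{corollary}\label{cor:equiv}
Fix $h,\lambda>0$ and any set $Z\subset\Omega_{\lambda,0}$, and let the $\omega_j$ be symmetric signs. Let $w$ be a profile such that $w\lesssim\langle x\rangle^{-a}$ for some $a>0$, or $w\in L^q$ for some $q<2d$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sup_{z\in Z}\|wR_0(z)w\|<\infty$.
\item[(b)] For small $g>0$ and all $|V|\le gw^2$, the operator $-\Delta+V$ has no eigenvalue in $Z$.
\item[(c)] There is $c>0$ such that, for small $g>0$ and all $|V|\le gw$, the operator $-\Delta+V_\omega$ has no eigenvalue in $Z$ with probability at least $1-\exp(-c/g^2)$.
\item[(d)] For small $g>0$ and all $|V|\le gw$, there is at least one choice of signs for which $-\Delta+V_\omega$ has no eigenvalue in $Z$.
\end{itemize}
\end{corollary}

In this way, weighted estimates for the free resolvent turn into random eigenvalue bounds. We give two examples. The first reaches profiles that belong to no $L^q$ with $q<2d$, such as $\langle x\rangle^{-1/2}(\log\langle x\rangle)^{-a}$ with $a>1/2$.

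\begin{corollary}\label{cor:radial}
In Corollary \ref{cor:equiv}, let $Z=\Omega_{\lambda,0}$ and let $w$ be radial. Then {\rm(a)--(d)} hold if the integrals of $w^2$ over straight lines are uniformly bounded. If $w$ is also nonincreasing, they hold if and only if $\int_0^\infty w(r)^2\rd r<\infty$.
\end{corollary}

The second example sharpens \eqref{CMbound} and extends it to all $q$. It is the random counterpart of the long range bound in \cite{F3}.

\begin{corollary}\label{cor:Lq}
Let $(d+1)/2<q<\infty$, $\kappa=\frac d2+\frac d{d+1}-\frac dq$ and $\theta=\frac12(1-\frac{d+1}q)_+$. There are $M_0,c>0$ such that, for $h>0$, $V\in L^q$ and $M\ge M_0$, outside an event of probability at most $\exp(-cM^2)$ all eigenvalues $z\notin[0,\infty)$ of $-\Delta+V_\omega$ satisfy
\[
|z|^{1-\frac d{2q}}\Big(\frac{\dist(z,[0,\infty))}{|z|}\Big)^\theta\le M\langle|z|^{1/2}h\rangle^\kappa\|V\|_q.
\]
The exponent $\theta$ cannot be lowered when $q>d+1$.
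\end{corollary}

\begin{remark}
(i) A single exceptional event serves for all $z$ in the region considered. In the proof in \cite{CM}, the spectral parameter is fixed first.

\noindent(ii) Unbounded symmetric variables, such as Gaussians, are treated by conditioning on the $|\omega_j|$. Theorem \ref{thm1} and Corollary \ref{cor:Lq} then apply with $|V_\omega|$ in place of $|V|$.

\noindent(iii) We do not treat embedded eigenvalues, and we do not claim that the powers of $\lambda h$ are optimal. The spatial weight in $[V]$ for $q\geq 2d$ is used only for uniformity in $z$. We do not know whether it can be dropped.
\end{remark}

The proof of \eqref{CMbound} follows Bourgain \cite{B1,B2} and estimates the norm of $R_0^{1/2}V_\omega R_0^{1/2}$. Cuenin, Merz and Stefanescu \cite{CMS} recently gave an abstract form of that argument, with a logarithmic loss. Eigenvalue sums are studied in \cite{CM2,S}. Black, Drogin and Hern\'andez \cite{BDH} estimate related operators by the noncommutative Khintchine inequality, which brings in $|V|^2$ but also costs a logarithm. Further logarithms come from the square roots of the resolvent.

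We avoid these losses by working with the perturbed Green function. We pass to the Hermitization and switch on the cells one at a time, starting with the weakest. Each cell comes with a counterterm of second order that makes the Green function an exact martingale. Its diagonal stays bounded, and an eigenvalue count then removes the counterterms. Renormalizing the self-energy in this problem was suggested by Bourgain \cite{B2}. The martingale is a discrete relative of the random characteristics of von Soosten and Warzel \cite{vSW}, and the counting step resembles the barrier method of \cite{BSS}. That the Khintchine logarithm disappears for sufficiently noncommutative sums is the theme of \cite{BBvH}.

\subsection*{Notation}
Implicit constants, and the constants $c,C$, depend only on fixed parameters such as $d,q,\delta$. A Fourier multiplier is denoted by its symbol, with $|\xi|^2$ standing for $-\Delta$. We put $p_0=2(d+1)/(d+3)$, so that $p_0'=2(d+1)/(d-1)$.

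\subsection*{Organization}
Section \ref{sec:red} reduces Theorem \ref{thm1} to two propositions. The deterministic one is proved in Sections \ref{sec:res} and \ref{sec:ent}, and the probabilistic one in Sections \ref{sec:rand} and \ref{sec:herm}. Theorem \ref{thm2} is proved in Section \ref{sec:conv} and the corollaries in Section \ref{sec:cor}. The appendix shows that $\theta$ is optimal.

\section{Reduction to block operators}\label{sec:red}

Let $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_N$ be a separable Hilbert space. We write $X_{xy}$ for the blocks of an operator $X$, and $|X_{xy}|$ for their Hilbert--Schmidt norms. Let $0<b_1\le\dots\le b_N$, and let $b$ be the operator acting as $b_j$ on $\mathcal H_j$. Put
\[
n_k=\#\{j:b_j\le2^{-k}\},\qquad S_k=\{j:j>n_k\}=\{j:b_j>2^{-k}\}.
\]

\begin{definition}
Let $D\ge2$ be an integer. A set $\mathcal X$ of Hilbert--Schmidt operators is \emph{$D$-regular} if each $X\in\mathcal X$ and its adjoint satisfy
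\begin{itemize}
\item[(R1)] $\|bXb\|\le D$,
\item[(R2)] $\sum_yb_y^2|X_{xy}|^2\le D$ for all $x$,
\item[(R3)] $(\sum_y|X_{xy}|^D)^{1/D}\le D$ for all $x$,
\end{itemize}
and if moreover
\begin{itemize}
\item[(R4)] for each $k\ge1$ there are a set $\mathcal X_k\subset\mathcal X$ of at most $2^{Dk}$ elements and a map $\pi_k:\mathcal X\to\mathcal X_k$ such that $|(X-\pi_kX)_{xy}|\le2^{-k}$ for $x,y\in S_k$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:random}
For each $D$ there is $c>0$ with the following property. Assume that $\mathcal K$, $\{K^*b^2K:K\in\mathcal K\}$ and $\{Kb^2K^*:K\in\mathcal K\}$ are $D$-regular. Let $0<\sigma,\eta\le c$ and $\|(b_j)\|_{\ell^D}\le\eta$. Let $A=\bigoplus A_j$, where the $A_j$ are independent mean-zero operators on $\mathcal H_j$ with $\|A_j\|\le\sigma b_j$. Then, outside an event of probability at most $\eta^{c/\sigma^2}$,
\begin{equation}\label{lower}
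\|bKf\|\le4D\|b^{-1}(1+AK)f\|\qquad\text{for all }K\in\mathcal K,\ f\in\mathcal H.
\end{equation}
\end{proposition}

To apply this, we rescale to $\lambda=1$, so that $\ell\ge1$. Assume that $[V]\le\eta\sigma$ with $\eta\le1/2$, and for now that only finitely many $v_j$ are nonzero. For those $j$ let $\mathcal H_j=L^2(Q_j)$, and put
\[
\Lambda=\ell^{\frac{d-1}2},\qquad b_j=\frac{\ell^sv_j}\sigma,\qquad\nu=\sum_j\frac{|V|\one_{Q_j}}{\sigma b_j},\qquad m=\sum_jb_j^2\nu\one_{Q_j}=\frac W{\Lambda\sigma^2}.
\]
The cubes are ordered by increasing $b_j$, but we keep their lattice labels. Then $\|(\varrho_j^\delta b_j)\|_{\ell^q}\le\eta$. Since $1\le d/s\le s$, H\"older's inequality gives
\begin{equation}\label{nu}
\|\nu\|_{L^1(Q_j)}\le\Lambda,\qquad\|\nu\|_{L^{d/s}(Q_j)}\le1,\qquad\|\nu\|_{L^s(Q_j)}\le1.
\end{equation}

Fix a real radial $\psi\in C_c^\infty(\R^d)$ equal to $1$ for $|\xi|\le3$. Let $L_z$ be the multiplier $\psi(\xi)(|\xi|^2-z)^{-1}$. For $z\in\Omega_{1,0}$, the operator $R_0(z)-L_z$ is uniformly bounded from $H^{-1}$ to $H^1$. By Sobolev's inequality, for $u\ge0$,
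\begin{equation}\label{high}
\|u^{1/2}(R_0(z)-L_z)u^{1/2}\|\lesssim\sup_x\|u\|_{L^s(B(x,1))}.
\end{equation}
Finally, let
\[
Z=\{z\in\Omega_{1,\epsilon}:\B(W,z)\le\sigma^2\},\qquad
\mathcal K=\{\zeta\nu^{1/2}L_z\nu^{1/2}:z\in Z,\ |\zeta|\le2\}.
\]

\begin{proposition}\label{prop:regular}
This $\mathcal K$ satisfies the three regularity assumptions of Proposition~\ref{prop:random}, with some $D\geq q$ depending only on $d,q,\delta$.
\end{proposition}

\section{Weighted resolvent bounds}\label{sec:res}

\subsection{The free resolvent}
Let $z,z'\in\Omega_{1,0}$, $\mu=\sqrt z$ and $\mu'=\sqrt{z'}$. We use the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS} (see \cite{F1} for $d=2$),
\begin{equation}\label{KRS}
\|R_0(z)\|_{L^{p_0}\to L^{p_0'}}\lesssim1.
\end{equation}
The kernel of $R_0(z)$ is given by a Hankel function, and that of $R_0(z)-L_z$ decays rapidly. Hence the convolution kernel of $L_z$ satisfies
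\begin{gather}
|L_z(x)|\lesssim\langle x\rangle^{-\frac{d-1}2},\qquad|L_z(x)-L_{z'}(x)|\lesssim\langle x\rangle|\mu-\mu'|,\label{ker1}\\
L_z(x)=\e^{\I\mu|x|}|x|^{-\frac{d-1}2}a(\mu,|x|)+O(|x|^{-d})\qquad(|x|\ge1).\label{ker2}
\end{gather}
Here $a$ is bounded and uniformly Lipschitz in $\mu$, and $|a|\gtrsim1$ for large $|x|$.

\begin{lemma}\label{lem:wave}
For any locally integrable $m\ge0$ and $z\in\Omega_{1,0}$,
\[
\|m^{1/2}L_zf\|_2\lesssim\B(m,z)^{1/2}\|f\|_{p_0},\qquad\sup_x\|m^{1/2}L_z(\cdot-x)\|_2\lesssim\B(m,z)^{1/2}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first, applied to translates of a Schwartz function whose Fourier transform is constant on the support of $\psi$.

Write $\B=\B(m,z)$. The real part of the kernel of $R_0(z)$ is at least $1$ on a fixed neighborhood of the diagonal. Testing on $m^{1/2}\one_B$ gives $\int_Bm\le\B$ for all balls $B$ of a fixed small radius. So the first bound holds if $L_z$ is replaced by a multiplier from a bounded subset of $C_c^\infty$. This settles the case $|\arg z|\ge\pi/4$. By conjugation, we may now assume that $\im z>0$ and $E=\re z\ge1/2$.

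Choose a smooth $\chi:\R^{d-1}\to[0,1]$ that is supported in $|\xi'|^2<E$ and equals $1$ for $|\xi'|^2\le(1-\frac1{2d})E$. Let $\chi_l(\xi)$ be $\chi$ evaluated at $\xi$ with the $l$th coordinate deleted. Then
\[
1=\sum_{l=1}^d\chi_l\prod_{i<l}(1-\chi_i)+\prod_{l=1}^d(1-\chi_l).
\]
The last product vanishes near $|\xi|^2=E$, so its contribution is of the type already treated. The multipliers $\psi$ and $\chi_i$ are bounded on $L^{p_0}$. It therefore suffices to estimate $T=m^{1/2}\chi_1R_0(z)$.

Let $f$ and $g$ be supported on opposite sides of a hyperplane $x_1=\mathrm{const}$, say $x_1=0$. Put $k=\sqrt{z-|\xi'|^2}$ and $F(\xi')=\int\e^{\I k|t|}\hat f(t,\xi')\rd t$, where the hat is the unitary Fourier transform in $x'$. Define $G$ from $g$ in the same way. On the side of $g$, the transform of $R_0(z)f$ equals $\frac{\I}{2k}\e^{\I k|x_1|}F$. Using $\im z=2\re k\im k$, we get
\begin{gather*}
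\int g\,\chi_1R_0(z)f\,\rd x=\int\frac{\I\chi(\xi')}{2k}F(\xi')G(-\xi')\rd\xi',\\
|\langle f,R_0(z)f\rangle|\ge\im z\,\|R_0(z)f\|_2^2\ge\int\frac{\re k}{4|k|^2}|F|^2\rd\xi'.
\end{gather*}
The second line also holds for $g$ and $G$. On the support of $\chi$ we have $\re k\ge|k|/\sqrt2$. Thus
\[
\Big|\int g\,\chi_1R_0(z)f\,\rd x\Big|\lesssim|\langle f,R_0(z)f\rangle|^{1/2}|\langle g,R_0(z)g\rangle|^{1/2}.
\]
By \eqref{KRS} and duality, $\|\one_{I^*}T\one_If\|_2\lesssim\B^{1/2}\|\one_If\|_{p_0}$ for disjoint slabs $I,I^*$ orthogonal to the first axis.

We conclude with the argument of Christ and Kiselev \cite{CK}. Let $f$ be a Schwartz function with $\|f\|_{p_0}=1$. By repeated bisection, cut $\R^d$ into $2^n$ slabs $I$ with $\int_I|f|^{p_0}=2^{-n}$, and let $I^*$ be the sibling of $I$. Since $\chi_1R_0(z)$ has a bounded kernel, $Tf=\sum_{n\ge1}\sum_I\one_{I^*}T\one_If$ pointwise. The $n$th term has norm $\lesssim\B^{1/2}2^{n/2-n/p_0}$, which is summable because $p_0<2$.
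\end{proof}

\subsection{Proof of (R1)--(R3)}
Let $K=\zeta\nu^{1/2}L_z\nu^{1/2}\in\mathcal K$, so that $\B(m,z)\le1/\Lambda$. As $K^*$ is the complex conjugate of $K$, we need only consider $K$ and $\Gamma=K^*b^2K$. The kernel of $\Gamma$ is $|\zeta|^2\nu(x)^{1/2}\gamma_z(x,y)\nu(y)^{1/2}$, where
\[
\gamma_z(x,y)=\int\overline{\phi_{z,x}}\,\phi_{z,y},\qquad\phi_{z,x}=m^{1/2}L_z(\cdot-x).
\]
By Lemma \ref{lem:wave}, $\|\phi_{z,x}\|_2^2\lesssim1/\Lambda$.

Since $bKb=\zeta m^{1/2}L_zm^{1/2}$, (R1) for $K$ follows from \eqref{nu} and \eqref{high}. For (R2),
\[
\sum_ib_i^2|K_{ij}|^2=|\zeta|^2\int_{Q_j}\|\phi_{z,x}\|_2^2\,\nu(x)\rd x\lesssim1.
\]
Both properties pass to $\Gamma$, because $b\Gamma=(bK^*b)(bK)$.

By \eqref{ker1}, $|K_{ij}|^2\lesssim\int_{Q_i}\int_{Q_j}|x-y|^{1-d}\nu(x)\nu(y)\,\rd y\,\rd x$. Now \eqref{nu} gives $|K_{ij}|\lesssim\langle(i-j)/\ell\rangle^{-(d-1)/2}$; for nearby cubes we use the Hardy--Littlewood--Sobolev inequality. This bound lies in $\ell^{p_0'}$, which proves (R3) for $K$.

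Finally, $\gamma_z(\cdot,y)=L_z^*m^{1/2}\phi_{z,y}$ has $L^{p_0'}$ norm $\lesssim1/\Lambda$, by the dual of Lemma \ref{lem:wave}. Its Fourier transform is supported in a fixed ball. Hence the sequence $(\sup_{Q_i}|\gamma_z(\cdot,y)|)_i$ also has $\ell^{p_0'}$ norm $\lesssim1/\Lambda$. Since
\[
|\Gamma_{ij}|^2\lesssim\Lambda\int_{Q_j}\sup_{Q_i}|\gamma_z(\cdot,y)|^2\,\nu(y)\rd y,
\]
Minkowski's inequality gives (R3) for $\Gamma$.

\section{Entropy bound}\label{sec:ent}

We now prove (R4), which completes the proof of Proposition \ref{prop:regular}. Fix $k$ with $S_k\ne\emptyset$, and put $R=2^{k/\delta}$ and $E=\bigcup_{j\in S_k}Q_j$. As $\varrho_j^\delta b_j\le1$,
\begin{equation}\label{rhoR}
\ell\le\varrho_j\le R\qquad(j\in S_k).
\end{equation}

We claim that, for $T\ge CR$, the set $Z$ splits into $T^{O(1)}$ classes, on each of which $L_z(\cdot)$ and $\gamma_z|_{E\times E}$ vary by $O(R^CT^{-c})$ in the supremum norm. This suffices. Indeed, a kernel bounded by $t$ and multiplied on both sides by $\nu^{1/2}$ has blocks of Hilbert--Schmidt norm at most $\Lambda t$. So we may take $T$ to be a large power of $R$, discretize $\zeta$, and pick a representative of each class.

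We first require $|\mu-\mu'|\le T^{-d-2}$ within each class. By \eqref{ker1} and $\int_{Q_j}m\le\Lambda b_j^2$, this gives
\[
\sup_x|L_z(x)-L_{z'}(x)|\lesssim T^{-1/2},\qquad\|\phi_{z,x}-\phi_{z',x}\|_{L^2(B(x,2T))}^2\lesssim\Lambda/T.
\]
Since $\|\phi_{z,x}\|_2\lesssim1$, only the tails of the $\phi_{z,x}$ remain. By \eqref{ker2},
\[
\int_{|u-x|>T}|\phi_{z,x}(u)|^2\rd u\lesssim\Lambda\sum_{|j-x|>T/2}b_j^2\Big(\frac{\e^{-|j-x|\im\mu}}{|j-x|^{d-1}}+\frac1{|j-x|^{2d}}\Big).
\]
If $q<2d$, this is $O(\Lambda T^{-c})$ by H\"older's inequality. If $\im\mu\ge1/R$, it is $O(\Lambda R^2/T)$.

There remain, for $q\ge2d$, the points $z\in Z$ with $\im\mu<1/R$, which we put into classes of their own. If there is such a point, then $1/\epsilon>R$, and \eqref{rhoR} shows that $|x|\lesssim R$ on $E$. The tails need not be small now, but they share a common phase. For $x\in E$ and $|u|>T$, \eqref{ker2} gives
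\[
\e^{-\I|u|\re\mu}\phi_{z,x}(u)=g_z(u)f_{\mu,x}(u)+O(m(u)^{1/2}|u|^{-d}),
\]
where
\begin{align*}
g_z(u)&=\one_{|u|>T}\,m(u)^{1/2}\e^{-|u|\im\mu}|u|^{-\frac{d-1}2},\\
f_{\mu,x}(u)&=\e^{\I\mu(|u-x|-|u|)}\big(|u|/|u-x|\big)^{\frac{d-1}2}a(\mu,|u-x|).
\end{align*}
The unimodular factor on the left cancels in $\gamma_z$. The error term has squared norm $O(\Lambda T^{-d})$. Moreover, $|f_{\mu,x}|\asymp1$ and $|f_{\mu,x}-f_{\mu',x}|\lesssim R|\mu-\mu'|$. In particular $\|g_z\|_2\lesssim1$.

The nonnegative functions $g_z$ are totally ordered, so
\[
\|g_z-g_{z'}\|_2^2\le\big|\|g_z\|_2^2-\|g_{z'}\|_2^2\big|.
\]
We split each class into $O(T)$ parts on which $\|g_z\|_2^2$ varies by at most $1/T$. The claim follows. \qed

\section{Randomization}\label{sec:rand}

\subsection{Martingale inequalities}
The following bounds are standard. The first is the inequality of Pinelis \cite{P}, with predictable bounds on the increments.

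\begin{lemma}\label{lem:mart}
Let $(f_n)$ be a finite martingale in a Hilbert space, with $f_0=0$ and $|f_n-f_{n-1}|\le c_n$, where $c_n$ is bounded and predictable. For $t,v>0$ and $p\ge2$,
\begin{gather}
\PP\Big(|f_n|\ge t\text{ and }\sum_{j\le n}c_j^2\le v\text{ for some }n\Big)\le2\e^{-t^2/(2v)},\label{azuma}\\
\E\max_n|f_n|^p\le(Cp)^{p/2}\,\E\Big(\sum_jc_j^2\Big)^{p/2}.\label{bdg}
\end{gather}
\end{lemma}

\begin{proof}
The function $\varphi(t)=\E_{n-1}\cosh(a|f_{n-1}+t(f_n-f_{n-1})|)$ satisfies $\varphi'(0)=0$ and $\varphi''\le a^2c_n^2\varphi$. Hence $\cosh(a|f_n|)\exp(-\frac{a^2}2\sum_{j\le n}c_j^2)$ is a supermartingale, and $a=t/v$ gives \eqref{azuma}.

Let $f^*=\max|f_n|$ and $S^2=\sum c_j^2$. Applying \eqref{azuma} after the first time that $|f_n|>t$, we obtain
\[
\PP(f^*>2t,\ S\le t/(4\sqrt p))\le2\e^{-2p}\,\PP(f^*>t).
\]
Integration against $t^{p-1}\rd t$ yields \eqref{bdg}.
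\end{proof}

\subsection{The renormalized Green function}
In the rest of this section, $\mathcal G$ is a $D$-regular set of self-adjoint operators. The $b_j$ and $A_j$ are as in Proposition \ref{prop:random}, and the $A_j$ are self-adjoint. Constants depend only on $D$. For $G\in\mathcal G$ define
\[
G^0=G,\qquad G^n=G^{n-1}-G^{n-1}A_nG^{n-1}.
\]
Superscripts on such processes denote time.

\begin{proposition}\label{prop:flow}
If $\sigma$ and $\eta$ are small, then outside an event of probability at most $\eta^{c/\sigma^2}$ we have $|G^{n-1}_{nn}|\le D+1$ for all $1\le n\le N$ and all $G\in\mathcal G$.
\end{proposition}

To control the rows of $G^n$ we use a second martingale,
\[
P^0=Gb^2G,\qquad P^n=P^{n-1}-G^{n-1}A_nP^{n-1}-P^{n-1}A_nG^{n-1}.
\]
By (R1) and (R2),
\begin{equation}\label{P0}
|P^0_{xy}|\le D,\qquad\tr P^0_{xx}\le D,\qquad\sum_yb_y^2|P^0_{xy}|^2\le D^3.
\end{equation}

\begin{lemma}\label{lem:ward}
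Let $\sigma$ be small. If $|G^{j-1}_{jj}|\le D+1$ and $\tr P^{j-1}_{jj}\le D+1$ for all $j\le n$, then $\sum_yb_y^2|G^n_{xy}|^2\le2\tr P^n_{xx}$ for all $x$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the projection onto $\mathcal H_j$, and let $B_n=b^2-\frac12\sum_{j\le n}b_j^2\Pi_j$. We show by induction that $P^n\ge G^nB_nG^n$, which implies the claim. Write $G,P,A$ for $G^{n-1},P^{n-1},A_n$. As $P\ge0$, we have $\|P_{nn}\|\le D+1$. Therefore
\[
P^n=(1-GA)P(1-AG)-GAPAG\ge G^nB_{n-1}G^n-(D+1)\sigma^2b_n^2\,G\Pi_nG.
\]
Also $\Pi_nG^n=(1-G_{nn}A)\Pi_nG$, so $G\Pi_nG\le4G^n\Pi_nG^n$. This closes the induction if $8(D+1)\sigma^2\le1$.
\end{proof}

Put $D_*=10D^3$. Let $\tau$ be the first $n$ at which the condition
\begin{equation}\label{rows}
\sum_{y>n}b_y^2|G^n_{xy}|^2\le D_*\qquad\text{for all }x>n\text{ and all }G\in\mathcal G
\end{equation}
fails, with $\tau=N$ if it never does. This is a stopping time, since $\mathcal G$ is separable. \emph{From now on we replace $A_n$ by $\one_{n\le\tau}A_n$.} Lemma \ref{lem:ward} remains valid.

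\subsection{A Schur test}
Let $p=c_0/\sigma^2$, where $c_0=c_0(D)$ is small. By taking $\sigma$ small, we may assume $p$ to be as large as we wish. Fix $0\le l\le l'\le N$. For adapted operator valued processes $X,Y$, define
\[
(X\star Y)^n=\sum_{l<j\le n}X^{j-1}A_jY^{j-1},\qquad
\tn{Y}_{l,l'}^p=\sum_{x,y>l}b_x^2b_y^2\,\E\max_{\substack{l\le n\le l'\\ n<\min(x,y)}}|Y^n_{xy}|^p.
\]
Let $\tn{\cdot}'$ be the larger norm in which diagonal blocks are measured by $(|Y_{xx}|^2+|\tr Y_{xx}|^2)^{1/2}$. Both norms are invariant under adjoints. The $j$th increment of $(X\star Y)_{xy}$ has trace norm at most
\begin{equation}\label{incr}
\one_{j\le\tau}\,\sigma b_j|X^{j-1}_{xj}||Y^{j-1}_{jy}|.
\end{equation}

\begin{lemma}\label{lem:schur}
Let $G\in\mathcal G$, and let $X$ be the process $(G^n)$ or one of the constant processes $G^0$, $P^0$. Then $\tn{X\star Y}'_{l,l'}$ and $\tn{Y\star X}'_{l,l'}$ are at most $\frac18\tn{Y}_{l,l'}$.
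\end{lemma}

\begin{proof}
By taking adjoints, it suffices to treat $X\star Y$. Put $\alpha_{xj}=\one_{j\le\tau}\one_{j<x}b_j^2|X^{j-1}_{xj}|^2$. By \eqref{rows}, (R2) and \eqref{P0},
\begin{equation}\label{col}
\alpha_{xj}\le D_*,\qquad\sum_xb_x^2\alpha_{xj}\le D_*b_j^2.
\end{equation}
We claim that, for fixed $x$ and predictable $g_j\ge0$,
\begin{equation}\label{jensen}
\E\Big(\sum_j\alpha_{xj}g_j\Big)^{p/2}\le C^p\,\E\sum_j\alpha_{xj}g_j^{p/2}.
\end{equation}
Take $g_j=|Y^{j-1}_{jy}|^2$ for $l<j\le\min(l',y-1)$, and $g_j=0$ otherwise. Then \eqref{bdg} and \eqref{incr}--\eqref{jensen} give $\tn{X\star Y}'\le C\sigma\sqrt p\,\tn Y$. This proves the lemma if $c_0$ is small.

For constant $X$ we have $\sum_j\alpha_{xj}\le D_*$, and \eqref{jensen} is Jensen's inequality. For $X=(G^n)$, we first show that every stopping time $\rho$ satisfies
\begin{equation}\label{slice}
\PP\Big(\sum_{j>\rho}\alpha_{xj}>4D_*\,\Big|\,\mathcal F_\rho\Big)\le\varepsilon:=2\exp\Big(-\frac1{8D_*\sigma^2}\Big).
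\end{equation}
We may assume that $\rho<\min(\tau,x)$. Consider the Hilbert space valued martingale
\[
f_n=\big(b_yG_{xy}^{\min(n,y-1)}\big)_{\rho<y<x},\qquad n\ge\rho.
\]
By \eqref{rows}, $|f_\rho|^2\le D_*$ and $|f_n-f_{n-1}|^2\le\sigma^2D_*\alpha_{xn}$. Also $|f_{n-1}|^2\ge\sum_{\rho<j\le n}\alpha_{xj}$. Suppose that the last sum first exceeds $4D_*$ at $n$. Then $|f_{n-1}-f_\rho|\ge\sqrt{D_*}$, while the squared increment bounds up to time $n-1$ add up to at most $4\sigma^2D_*^2$. So \eqref{azuma} gives \eqref{slice}.

Let $\rho_0=0$, and let $\rho_{i+1}$ be the first $n$ with $\sum_{\rho_i<j\le n}\alpha_{xj}>4D_*$, or $\infty$ if there is none. Let $J$ be the last index with $\rho_J<\infty$, and put $a_i=\sum_{\rho_i<j\le\rho_{i+1}}\alpha_{xj}g_j$. Then $\sum_ia_i\le\max_{i\le J}2^{J-i+1}a_i$.

For small $c_0$ and $\sigma$ we have $2^{p/2}\varepsilon\le1/2$. Iterating \eqref{slice}, we see that the expectation of $2^{(J-i+1)p/2}$ given $\mathcal F_{\rho_{i+1}}$ is at most $2^{p+1}$. As $a_i$ is $\mathcal F_{\rho_{i+1}}$-measurable,
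\[
\E\Big(\sum_ia_i\Big)^{p/2}\le2^{p+1}\sum_i\E a_i^{p/2}.
\]
The weights in each $a_i$ add up to at most $5D_*$. Jensen's inequality now gives \eqref{jensen}.
\end{proof}

\subsection{Fluctuation bounds}
Note that $\#S_k\le2^{Dk}$, since $\|(b_j)\|_{\ell^D}\le1$. Write $\tilde G^n=G^n-G^0$ and $\tilde P^n=P^n-P^0$.

\begin{lemma}\label{lem:fluct}
For $G\in\mathcal G$ and $k\ge1$,
\begin{equation}\label{early}
\tn{\tilde G}'_{0,n_k}+\tn{\tilde P}'_{0,n_k}\lesssim2^{-k/D}.
\end{equation}
If $H\in\mathcal G$ and $|(G-H)_{xy}|\le2^{1-k}$ for $x,y\in S_k$, then $\Delta^n=G^n-H^n$ satisfies
\begin{equation}\label{late}
\tn{\Delta}_{n_k,N}\lesssim2^{-k/D}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be $G^0$ or $P^0$. For $i\ge k$, put
\[
s_{xy}^2=\sum_{n_{i+1}<j\le n_i}b_j^2|G^0_{xj}|^2|Y_{jy}|^2.
\]
We split the sum according to whether $|G^0_{xj}|\le t$, where $t=2^{-2i/D}$. Then (R2), (R3) and \eqref{P0} give $s_{xy}^2\lesssim t^2+2^{-2i}t^{2-D}\lesssim2^{-4i/D}$. They also give $\sum_{x,y}b_x^2b_y^2s_{xy}^2\lesssim\#S_{i+1}\lesssim2^{Di}$. For large $p$, it follows that
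\[
\Big(\sum_{x,y}b_x^2b_y^2s_{xy}^p\Big)^{1/p}\lesssim2^{-i/D}.
\]
Applying \eqref{bdg} and summing over $i\ge k$, we get $\tn{G^0\star Y}'_{0,n_k}\lesssim2^{-k/D}$. Now
\begin{align*}
-\tilde G&=G^0\star G^0+\tilde G\star G^0+G\star\tilde G,\\
-\tilde P&=F+F^*,\qquad F=G^0\star P^0+\tilde G\star P^0+G\star\tilde P,
\end{align*}
where $G$ stands for the process $(G^n)$. All the norms are finite. By Lemma \ref{lem:schur} we can absorb the terms containing $\tilde G$ and $\tilde P$, which gives \eqref{early}.

With $l=n_k$ we have $\Delta=\Delta^{n_k}-G\star\Delta-\Delta\star H$. By \eqref{early}, the constant process $\Delta^{n_k}$ has norm at most $2^{1-k}(\#S_k)^{2/p}+C2^{-k/D}$. Lemma \ref{lem:schur} gives \eqref{late}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}
Let $k_0$ be the largest integer with $2^{-k_0}\ge\eta$. Then $k_0$ is large and $n_{k_0}=N$. Put $\beta=3D^2$. For $k\ge k_0$, consider the following statements.
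\begin{itemize}
\item[(i)$_k$] For all $G\in\mathcal G$, $n\ge n_k$ and $x,y>n$, we have $|(\pi_kG)^n_{xy}-(\pi_{k+1}G)^n_{xy}|\le2^{-k/(2D)}$.
\item[(ii)$_k$] For all $G\in\bigcup_{i\le\beta k}\mathcal G_i$, $n_{k+1}\le n\le n_k$ and $x>n$, we have $|\tilde G^n_{xx}|\le1/2$ and $|\tr\tilde P^n_{xx}|\le1/2$.
\end{itemize}
They involve $2^{O(k)}$ processes, and only indices with $b_x,b_y>2^{-k-1}$. By Lemma \ref{lem:fluct} and Markov's inequality, they fail with probability at most
\[
2^{Ck}\big(C2^{-k/(2D)}\big)^p\le2^{-kp/(4D)}.
\]
The sum over $k\ge k_0$ is at most $\eta^{c/\sigma^2}$. Assume from now on that all these statements hold.

Fix $G\in\mathcal G$ and $n<N$. Choose $k\ge k_0$ with $n_{k+1}\le n<n_k$, and let $H=\pi_{\beta k}G$. The statements (ii)$_{k'}$ with $k'\ge k$ apply to $H$ and cover all times up to $n$. Hence, by Lemma \ref{lem:ward},
\[
|H^n_{xx}|\le D+\tfrac12,\qquad\sum_yb_y^2|H^n_{xy}|^2\le2D+1\qquad(x>n).
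\]
For large $i$ the set $S_i$ contains every index, so $(\pi_iG)^n\to G^n$. Summing (i)$_i$ over $i\ge\beta k$ gives $|G^n_{xy}-H^n_{xy}|\lesssim2^{-3Dk/2}$ for $x,y>n$. There are at most $2^{D(k+1)}$ indices $y>n$. As $k$ is large, we conclude that
\[
|G^n_{xx}|\le D+1,\qquad\sum_{y>n}b_y^2|G^n_{xy}|^2\le2(2D+1)+1\le D_*\qquad(x>n).
\]
So the stopped processes satisfy \eqref{rows} at all times. This means that $\tau=N$, and that they coincide with the original processes. \qed

\section{Hermitization}\label{sec:herm}

\subsection{Proof of Proposition \ref{prop:random}}
We work on $\mathcal H\oplus\mathcal H$, with blocks $\mathcal H_j\oplus\mathcal H_j$. Put $a=1/(2D)$ and
\[
\mathbf K=\begin{pmatrix}0&K\\K^*&0\end{pmatrix},\qquad
\mathbf A=\bigoplus_j\mathbf A_j=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad
G=\mathbf K+a\mathbf Kb^2\mathbf K.
\]
As $K$ runs through $\mathcal K$, the operators $G$ form a $D'$-regular set, with $D'$ depending only on $D$. For (R4), one takes the common refinement of the three given approximations at level $k+3$. We work on the good event of Proposition \ref{prop:flow}, and fix $K$.

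Define self-adjoint operators on the $n$th block by
\[
X_n(t)=t\mathbf A_n(1-tG^{n-1}_{nn}\mathbf A_n)^{-1},\qquad0\le t\le1,
\]
and put $X_n=X_n(1)$. Then $\|X_n-\mathbf A_n\|\le C\sigma^2b_n^2$, and
\[
1+G^{n-1}X_n(t)=(1-tG^{n-1}\mathbf A_n)^{-1}.
\]
By induction, $(1+G\sum_{j<n}X_j)G^{n-1}=G$ and
\[
1+G\Big(\sum_{j<n}X_j+X_n(t)\Big)=\Big(1+G\sum_{j<n}X_j\Big)\big(1+G^{n-1}X_n(t)\big).
\]
We thus have a continuous path of self-adjoint operators $X(t)$, from $0$ to $X=\sum X_n$, along which $1+GX(t)$ is invertible. Its endpoint satisfies $X\le\mathbf A+C\sigma^2b^2$.

Suppose first that $\dim\mathcal H=r<\infty$ and that $K$ is invertible. Then $Y=b\mathbf Kb$ has $r$ positive and $r$ negative eigenvalues. So does $bGb=Y+aY^2$, since $a\|Y\|\le1/2$. No eigenvalue of $G^{-1}+X(t)$ crosses zero. Therefore $b^{-1}(G^{-1}+X)b^{-1}$ has $r$ positive eigenvalues. On the other hand,
\[
(Y+aY^2)^{-1}=Y^{-1}-a(1+aY)^{-1}\le Y^{-1}-2a/3,
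\]
so for small $\sigma$
\[
b^{-1}(G^{-1}+X)b^{-1}\le b^{-1}(\mathbf K^{-1}+\mathbf A)b^{-1}-a/2.
\]
The eigenvalues of $b^{-1}(\mathbf K^{-1}+\mathbf A)b^{-1}$ are the $r$ singular values of $b^{-1}(K^{-1}+A)b^{-1}$ and their negatives. Hence all these singular values exceed $a/2=1/(4D)$. Applying this to the vector $bKf$ gives \eqref{lower}.

In general, choose block diagonal finite rank projections $\Pi$ increasing to $1$. Choose invertible operators $K_\Pi$ on $\Pi\mathcal H$, extended by zero, that converge to $K$ in norm. Let $G_\Pi$ be formed from $K_\Pi$. For large $\Pi$, the operator $1+G_\Pi X(t)$ is invertible along the whole path. So is its restriction to the invariant subspace $\Pi\mathcal H\oplus\Pi\mathcal H$. The argument above then gives \eqref{lower} for $K_\Pi$, $\Pi A\Pi$ and $\Pi f$, and we let $\Pi\to1$. \qed

\subsection{Completion of the proof of Theorem \ref{thm1}}
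Let $\sigma,\eta$ be small and $[V]\le\eta\sigma$. First assume, as in Section \ref{sec:red}, that finitely many $v_j$ are nonzero. Let $A_j$ be multiplication by $\sigma b_jV_\omega/|V|$ on $Q_j$, with $0/0=0$. By Propositions \ref{prop:random} and \ref{prop:regular}, \eqref{lower} holds outside an event of probability $\eta^{c/\sigma^2}$.

For $z\in Z$ and $|\zeta|\le2$, put
\[
K=\zeta\nu^{1/2}L_z\nu^{1/2},\qquad K'=\zeta\nu^{1/2}(R_0(z)-L_z)\nu^{1/2}.
\]
By \eqref{nu} and \eqref{high}, $\|K'\|\lesssim1$. If $(1+AK+AK')f=0$, then
\[
\|f\|\le2\|AKf\|\le2\sigma\|bKf\|\le8D\sigma\|b^{-1}AK'f\|\le C\sigma^2\|f\|,
\]
so $f=0$. The operator $A(K+K')$ is similar to $\zeta T(z)$, where
\[
T(z)=V_\omega|V|^{-1/2}R_0(z)|V|^{1/2}
\]
is the compact Birman--Schwinger operator. Hence $T(z)$ has spectral radius at most $1/2$ for all $z\in Z$.

For general $V$, we apply this to an increasing sequence of truncations to finitely many cubes. Truncation increases neither $[V]$ nor $\B(W,z)$. By Fatou's lemma, with probability at least $1-\eta^{c/\sigma^2}$ the conclusion holds for infinitely many truncations. Since $v_j\to0$, the truncated operators converge to $T(z)$ in norm, for each $z$. The spectral radius is continuous on compact operators, so $-1$ is not an eigenvalue of $T(z)$. Thus $-\Delta+V_\omega$ has no eigenvalue in $\Omega_{1,\epsilon}$ with $\B(W,z)\le\sigma^2$.

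To obtain the theorem as stated, fix a small $\eta_0$, and use this result with $\sigma=1/(\eta_0M)$ and with $\eta_0\eta$ in place of $\eta$. \qed

\section{Construction of eigenvalues}\label{sec:conv}

We now prove Theorem \ref{thm2}. The classical substitution $u=\e^\phi U$ produces the potential $-\nabla\phi\cdot\nabla\phi$, which does not see the sign of $\phi$. We therefore look for an eigenfunction $U$ of a potential of this form, such that $U$ stays away from zero on the support of $\phi$. As in \cite{BC}, the phases of the potential come from functions on which a weighted resolvent is large.

\subsection{An extremal problem}
Let $\lambda=1$ and $\B=\|wR_0(z)w\|$. Replacing $w$ by $\min(w,\e^{R-|x|})$ with $R$ large, which at most halves $\B$, we may assume that $w$ decays exponentially.

Choose a small $r$ with $h/r\in\mathbb N$, bounded below in terms of $d$ and $h_0$. In this section only the constants $C_r$ depend on $r$. For $i\in r\Z^d$ let $I_i=i+(0,r)^d$. Let $\varphi_i\in C_c^\infty(I_i)$ be rescaled translates of a fixed real bump, normalized so that $\chi_i=|\nabla\varphi_i|^2$ has integral $1$.

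Let $\mathcal C_t$ be the set of complex arrays $c=(c_{ni})$, with $n\in\Z^d$ and $i\in r\Z^d$, such that $\sum_i|c_{ni}|\le t$ for every $n$. It is convex, and compact in the product topology. Put
\[
W_c=\sum_{n,i}c_{ni}w(n)^2\e^{-3|n-i|}\chi_i.
\]
On $\mathcal C_t$ we have $|W_c|\le C_rtw^2$, and $c\mapsto W_c$ is continuous into $L^\infty$.

Let $t_*\in(0,\infty]$ be the infimum of the $t$ such that $z$ is an eigenvalue of $-\Delta+W_c$ for some $c\in\mathcal C_t$. For $t<t_*$, define
\[
R_c=(-\Delta+W_c-z)^{-1},\qquad\Phi(t)=\max_{c\in\mathcal C_t}\|wR_cw\|.
\]
Then $\Phi$ is continuous and nondecreasing, and $\Phi(0)=\B\ge1$.

Let $0<t<\min(t_*,1/C_r)$, and let $c$ be a maximizer. The map $f\mapsto\overline{wR_cwf}$ is compact, is self-adjoint for the real inner product $\re\langle\cdot,\cdot\rangle$, and anticommutes with $\I$. So there is a unit vector $f$ with $wR_cwf=\Phi(t)\bar f$. The function $U=\Phi(t)^{-1}R_c(wf)$ satisfies
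\begin{equation}\label{Ueq}
\|wU\|_2=1,\qquad(-\Delta+W_c-z)U=\Phi(t)^{-1}w^2\bar U.
\end{equation}
In particular $|\Delta U|\le6|U|$. Put
\[
M_n=\sup_x\e^{-3|n-x|}|U(x)|^2,\qquad N_n=\sup_i\e^{-3|n-i|}\Big|\int\chi_iU^2\Big|.
\]
Interior elliptic estimates give $0<M_n<\infty$ and
\begin{equation}\label{grad}
|U|^2+|\nabla U|^2\lesssim M_n\e^{3|n-i|}\quad\text{on }I_i.
\end{equation}
Hence the oscillation of $U^2$ on $I_i$ is $O(rM_n\e^{3|n-i|})$. For small $r$ this implies $N_n\ge M_n/2$, and so $\sum_nw(n)^2N_n\gtrsim\|wU\|_2^2=1$.

The function $c'\mapsto\re\int wf\,R_{c'}(wf)$ is at most $\|wR_{c'}w\|$, with equality at $c$. Its derivative at $c$ is the linear functional
\[
c'\mapsto-\Phi(t)^2\re\int W_{c'}U^2,
\]
whose maximum over $\mathcal C_1$ is $\Phi(t)^2\sum_nw(n)^2N_n$. We draw two conclusions.

First, $c$ maximizes this functional over $\mathcal C_t$. So $c_{ni}\ne0$ only if $i$ attains the supremum $N_n$. With the oscillation bound, this gives
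\begin{equation}\label{nonzero}
|U|^2\ge\tfrac14M_n\e^{3|n-i|}\quad\text{on }I_i\qquad\text{whenever }c_{ni}\ne0.
\end{equation}

Second, the lower right derivative of $\Phi$ is $\gtrsim\Phi^2$. Thus $\min(t_*,1/C_r)\lesssim1/\B$. Since $\B$ is large, $t_*\lesssim1/\B$ and $t_*<1/C_r$.

\subsection{Completion of the proof of Theorem \ref{thm2}}
By compactness, there are $c_*\in\mathcal C_{t_*}$ and $u\ne0$ with $(-\Delta+W_{c_*}-z)u=0$. For $c=(t/t_*)c_*$ we have $u=R_c(W_c-W_{c_*})u$. Hence $1\le C_r(t_*-t)\Phi(t)$, and $\Phi(t)\to\infty$ as $t\uparrow t_*$.

By \eqref{Ueq}, the functions $U$ lie in the image of a bounded set under the compact operator $R_0(z)w$. Along a sequence $t\uparrow t_*$, therefore, the maximizers converge, and the functions $U$ converge in $L^2$. By the interior estimates they also converge locally uniformly. The limits, again called $c$ and $U$, satisfy
\begin{equation}\label{detEV}
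(-\Delta+W_c-z)U=0,\qquad\|wU\|_2=1,\qquad|W_c|\le w^2.
\end{equation}
The bound \eqref{grad} holds for this $U$ as well. So does \eqref{nonzero}, because $M_n$ is lower semicontinuous in $U$. Thus $U\ne0$ and $|\nabla U|\lesssim|U|$ on each $I_i$ on which $W_c$ does not vanish identically.

Write $W_c=-\sum_i\alpha_i^2\chi_i$, where $\alpha_i\in\C$ and $|\alpha_i|\lesssim t_*^{1/2}w(i)$. Define
\[
\phi=\sum_i\alpha_i\varphi_i,\qquad V=\Delta\phi+2\nabla\phi\cdot\frac{\nabla U}U,
\]
with $V=0$ off the support of $\phi$. Then $V$ is continuous, and $|V|\le C_r\B^{-1/2}w\le w$.

Each $I_i$ lies in a single cell of the randomization. For any choice of signs, the randomization $\phi_\omega$ is therefore smooth, and $\nabla\phi_\omega\cdot\nabla\phi_\omega=-W_c$. The nonzero function $u_\omega=\e^{\phi_\omega}U\in H^2$ satisfies
\[
\Delta u_\omega=\e^{\phi_\omega}\big(\Delta U+V_\omega U-W_cU\big)=(V_\omega-z)u_\omega.
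\]
Hence $z$ is an eigenvalue of $-\Delta+V_\omega$. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:equiv}}
Constants may now depend on $h,\lambda,w$. Under either decay assumption, $w$ is bounded.

The Birman--Schwinger principle shows that (a) implies (b). If $|V|\le gw$, then $W\lesssim g^2w^2$, and $[V]\lesssim g$ for suitable $q,\delta$. So (a) implies (c), by Theorem \ref{thm1} with $\epsilon=0$, $\eta=1/2$ and $M=c/g$. Clearly (c) implies (d).

If (a) fails, then for each small $g$ Theorem \ref{thm2} applies to $gw$ and some $z\in Z$. So (d) fails, and by \eqref{detEV} so does (b). \qed

\subsection{Proof of Corollary \ref{cor:radial}}
Barcel\'o, Ruiz and Vega \cite{BRV} (see also \cite[Section~4]{FS}) proved that, for radial $W\ge0$ and $z\notin[0,\infty)$,
\[
\B(W,z)\lesssim|z|^{-1/2}\sup_{R>0}\int_R^\infty\frac{W(r)\,r}{\sqrt{r^2-R^2}}\,\rd r.
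\]
The integral equals $\int_0^\infty W(\sqrt{R^2+t^2})\rd t$. With $W=w^2$, this proves both sufficiency statements.

Conversely, assume (a) and scale to $\lambda=1$. By Lemma \ref{lem:wave}, $\int w(x)^2|L_z(x)|^2\rd x$ is bounded on $\Omega_{1,0}$. Let $z\to2$ from above. Then \eqref{ker2} and Fatou's lemma give $\int_0^\infty w(r)^2\rd r<\infty$. \qed

\subsection{Proof of Corollary \ref{cor:Lq}}
Put $N_\lambda=\lambda^{d/q-2}\langle\lambda h\rangle^\kappa\|V\|_q$, and let $\epsilon=t\lambda$. If $q\le d+1$, we take $t=0$ and $\delta=1/6$, and read powers of $t$ with exponent $0$ as $1$. Otherwise we take $0<t\le1$ and $\delta=\min(1/6,\theta/2)$. We claim that
\begin{equation}\label{Lqclaim}
[V]\lesssim t^{-\theta/2}N_\lambda,\qquad\B(W,z)\lesssim t^{-2\theta}N_\lambda^2\quad(z\in\Omega_{\lambda,t\lambda}).
\end{equation}

We may scale to $\lambda=1$. Then $\|(v_j)\|_{\ell^q}\le\ell^{-d/q}\|V\|_q$. Since $s-d/q+1/6\le\kappa$, the first bound follows. For $q\le d+1$, \eqref{KRS} gives
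\[
\B(W,z)\lesssim\|W\|_s=\ell^{d+d/s}\|(v_j)\|_{\ell^{d+1}}^2\le\ell^{2\kappa}\|V\|_q^2.
\]
For $q>d+1$, we interpolate \eqref{KRS} with $\|R_0(z)\|\lesssim1/t$, and obtain
\[
\B(W,z)\lesssim t^{-2\theta}\|W\|_{q/2}\le t^{-2\theta}\ell^d\|V\|_q^2.
\]
As $d\le2\kappa$ in this case, \eqref{Lqclaim} is proved.

Apply Theorem \ref{thm1} with $M_{\lambda,t}=c_1t^\theta/N_\lambda$ and $\eta=t^{\theta/2}/2$, where $c_1$ is small. If $M_{\lambda,t}$ is large, then $\Omega_{\lambda,t\lambda}$ contains no eigenvalue, outside an event of probability $(t^{\theta/2}/2)^{cM_{\lambda,t}^2}$.

An eigenvalue that violates the asserted bound lies in such a region, with $\lambda\in2^\Z$, with $t$ dyadic if $q>d+1$, and with $M_{\lambda,t}\gtrsim M$. On the two sides of $\lambda=1/h$, the quantity $N_\lambda$ is comparable to multiples of $\lambda^{d/q-2}$ and $\lambda^{d/2+d/(d+1)-2}$. Neither exponent is zero. Summing over $\lambda$ and then over $t$, we find that the total probability is at most $\exp(-cM^2)$. The optimality of $\theta$ is shown below. \qed

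\appendix
\section{Knapp example}
Let $h=\lambda=1$, let $t>0$ be small, and put $z=1+\I t$. Consider the tube and the profile
\[
T=\{|x_1|<t^{-1},\ |x'|<t^{-1/2}\},\qquad w=C_1t^{1/2}\e^{-\dist(x,T)}.
\]
A fixed proportion of the Fourier mass of $f=\e^{\I x_1}\one_T$ lies in the set $||\xi|^2-1|\lesssim t$. Hence $|\langle f,R_0(z)f\rangle|\ge t\|R_0(z)f\|_2^2\gtrsim t^{-1}\|f\|_2^2$, and so $\B(w^2,z)\gtrsim C_1^2$.

Fix $C_1$ large. For small $t$, Theorem \ref{thm2} provides $V$ with
\[
\|V\|_q\le\|w\|_q\lesssim t^{\frac12-\frac{d+1}{2q}}
\]
such that $1+\I t$ is an eigenvalue of $-\Delta+V_\omega$ for all signs. For $q>d+1$ the right side is $t^\theta$. So Corollary \ref{cor:Lq} fails for any smaller exponent.

\begin{thebibliography}{99}
\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023).
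\bibitem{BRV} J.~A. Barcel\'o, A.~Ruiz and L.~Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997).
\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{BDH} A.~Black, R.~Drogin and F.~Hern\'andez, \emph{Tail bounds for the Dyson series of random Schr\"odinger equations}, arXiv:2502.02566.
\bibitem{BC} S.~B\"ogli and J.-C. Cuenin, \emph{Counterexample to the Laptev--Safronov conjecture}, Comm. Math. Phys. 398 (2023), 1349--1370.
\bibitem{B1} J.~Bourgain, \emph{On random Schr\"odinger operators on $\Z^2$}, Discrete Contin. Dyn. Syst. 8 (2002), 1--15.
\bibitem{B2} J.~Bourgain, \emph{Random lattice Schr\"odinger operators with decaying potential: some higher dimensional phenomena}, Lecture Notes in Math. 1807, Springer, 2003.
\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
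\bibitem{CM} J.-C. Cuenin and K.~Merz, \emph{Random Schr\"odinger operators with complex decaying potentials}, Anal. PDE 18 (2025), 279--306.
\bibitem{CM2} J.-C. Cuenin and K.~Merz, \emph{Lieb--Thirring-type inequalities for random Schr\"odinger operators with complex potentials}, arXiv:2308.08889.
\bibitem{CMS} J.-C. Cuenin, K.~Merz and E.~Stefanescu, \emph{Random Schr\"odinger operators on manifolds and abstract bounds for multiplier-type operators}, arXiv:2606.19075.
\bibitem{F1} R.~L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials}, Bull. Lond. Math. Soc. 43 (2011), 745--750.
\bibitem{F3} R.~L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. III}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{FS} R.~L. Frank and B.~Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}, J. Spectr. Theory 7 (2017).
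\bibitem{KRS} C.~E. Kenig, A.~Ruiz and C.~D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987).
\bibitem{P} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994), 1679--1706.
\bibitem{S} O.~Safronov, \emph{Eigenvalue bounds for Schr\"odinger operators with random complex potentials}, Anal. PDE 16 (2023), 1033--1060.
\bibitem{vSW} P.~von Soosten and S.~Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. 24 (2019).
\end{thebibliography}

\end{document}
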